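\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\rdes}{\mathrm{rdes}}
\newcommand{\rmaj}{\mathrm{rmaj}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf A short proof of Liu's conjecture on\\[3pt] $r$-Euler-Mahonian statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Liu conjectured, and Huang, Lin and Yan proved, that the pair $(\exc_r,\den_r)$ has the same distribution over permutations as Rawlings's pair $(\rdes,\rmaj)$. We give a short, self-contained and bijective proof that uses no insertion method. The two distributions are written as
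$H(\infty,\ldots,\infty,r,\ldots,n)$ and $H(r,\ldots,n,\infty,\ldots,\infty)$
for a single function $H$, and an involution of Han on two adjacent places shows that $H$ is symmetric. The case $r=1$, which is the theorem of Foata and Zeilberger on Denert's statistic, is included in the proof.

\section{Introduction}

For a finite set $S$ of positive integers, let $\Sym_S$ be the set of words that use each element of $S$ exactly once. We put $[n]=\{1,2,\ldots,n\}$ and $\Sym_n=\Sym_{[n]}$. An {\em inversion} of a word $w$ is a pair of places $(i,j)$ with $i<j$ and $w_i>w_j$, and $\inv(w)$ is the number of inversions. We write $\chi(P)=1$ if the statement $P$ is true and $\chi(P)=0$ if it is false.

Fix $r\geq 1$. To a permutation $\pi=\pi_1\pi_2\cdots\pi_n\in\Sym_n$, Rawlings~\cite{Raw} attached the sets
\begin{align*}
\mathrm{rDes}(\pi)&=\{i\in[n-1]\mid \pi_i\geq \pi_{i+1}+r\},\\
\mathrm{rInv}(\pi)&=\{(i,j)\mid i<j,\ \pi_j<\pi_i<\pi_j+r\},
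\end{align*}
together with the {\em $r$-descent number} and the {\em $r$-major index}
$$
\rdes(\pi)=|\mathrm{rDes}(\pi)|,\qquad
\rmaj(\pi)=\sum_{i\in \mathrm{rDes}(\pi)}i+|\mathrm{rInv}(\pi)|.
$$
For example, $\pi=42513$ and $r=3$ give $\mathrm{rDes}(\pi)=\{3\}$ and $\rmaj(\pi)=3+4=7$. Pairs of statistics with the same joint distribution as $(\rdes,\rmaj)$ are called {\em $r$-Euler-Mahonian}.

Liu~\cite{Liu1} defined a companion pair in terms of excedances. Let
$$
\mathrm{Excp}_r(\pi)=\{i\mid \pi_i>i,\ \pi_i\geq r\}.
$$
Let $\mathrm{Exc}_r(\pi)$ be the subword of $\pi$ at these places and $\mathrm{Nexc}_r(\pi)$ the subword at the other places. The {\em $r$-level excedance number} and the {\em $r$-level Denert's statistic} are
\begin{align*}
\exc_r(\pi)&=|\{i\mid \pi_i>i\geq r\}|,\\
\den_r(\pi)&=\sum_{i\in\mathrm{Excp}_r(\pi)}i+\inv(\mathrm{Exc}_r(\pi))+\inv(\mathrm{Nexc}_r(\pi)).
\end{align*}
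For $\pi=42513$ we find $\exc_3(\pi)=1$ and $\den_3(\pi)=1+3+\inv(45)+\inv(213)=5$.

At $r=1$ the two pairs become the classical $(\mathrm{des},\mathrm{maj})$ and $(\exc,\den)$. Their equidistribution, predicted by Denert~\cite{Denert}, is a theorem of Foata and Zeilberger~\cite{FZ}, for which Han~\cite{Han90} found bijections. Liu~\cite{Liu1} conjectured the following extension.

\begin{theorem}[Huang, Lin and Yan~\cite{HLY}]\label{main}
For all $n,r\geq 1$,
\begin{equation}\label{eqmain}
\sum_{\pi\in\Sym_n}t^{\exc_r(\pi)}q^{\den_r(\pi)}
=\sum_{\pi\in\Sym_n}t^{\rdes(\pi)}q^{\rmaj(\pi)}.
\end{equation}
\end{theorem}

Further proofs, of more general statements, are due to Huang and Yan~\cite{HY}, Liu~\cite{Liu2}, and Huang, Wen and Yan~\cite{HWY}. These proofs, like the first, proceed by insertion. One defines a map $\Sym_{n-1}\times\{0,\ldots,n-1\}\to\Sym_n$ in several cases by shifting chains of letters, and follows the three terms of $\den_r$ through each case. One then recognizes the case from the image, using grande-fixed places in~\cite{HLY} or critical non-excedance letters in~\cite{Liu2}, and inverts it. Finally, the map is compared with a second insertion, that of Rawlings for $\rmaj$.

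The purpose of this paper is to prove Theorem~\ref{main} with neither insertion. We show that the two sides of~\eqref{eqmain} are values of one function of $n$ arguments, taken at the same arguments in two different orders. The symmetry of this function is checked on two adjacent places. The proof relies on no cited result. It also yields an explicit bijection, the insertion theorem of~\cite{HLY}, and the generalization in~\cite{Liu2}; see Remarks~\ref{rembij}--\ref{remgen}.

The tools in Section~\ref{sec2} are not new. They come from Han's fundamental transformation on words~\cite{Han94} (see also~\cite{FH}), and so does the idea of pairing a word with its own shift in Lemma~\ref{lemmaj}. In rook theory, the corresponding symmetry is Dworkin's invariance of $q$-hit numbers under permutations of columns~\cite{Dworkin}, and Haglund~\cite{Haglund} connected Dworkin's statistic with $\den$. Lemma~\ref{lemmaj} is equivalent to Liu's theorem~\cite{Liu1} on the $r$-gap pair $(\mathrm{rexc},\mathrm{rden})$, which we reprove by a short induction. What we add is Lemma~\ref{lemden}, which turns the $r$-level conjecture into an instance of this symmetry. Its first step adapts a count of inversions that is known for $r=1$; see~\cite{FZ,CSZ}.

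\section{Han's exchange method}\label{sec2}

\subsection{Weights of biwords}

A {\em bound} is an integer or $\infty$. A {\em biword} $(w,b)$ consists of a word $w=w_1\cdots w_m\in\Sym_S$ and an arbitrary sequence of bounds $b=(b_1,\ldots,b_m)$. A place $j$ is a {\em hit} if $w_j>b_j$, and $\mathrm{Hit}(w,b)$ denotes the set of hits. Put
\begin{equation}\label{eqc}
c_j(w,b)=j\,\chi(w_j>b_j)+|\{i\leq j\mid w_i>w_j\}|-|\{i\leq j\mid w_i>b_j\}|.
\end{equation}
The sum of these numbers over all $j$ is
\begin{equation}\label{eqd}
d(w,b)=\sum_{j\in\mathrm{Hit}(w,b)}j+\inv(w)-|\{(i,j)\mid i\leq j,\ w_i>b_j\}|.
\end{equation}
Define the {\em weight} of a biword, and the total weight for given bounds, by
$$
\wt(w,b)=t^{|\mathrm{Hit}(w,b)|}q^{d(w,b)},\qquad
H_S(b)=\sum_{w\in\Sym_S}\wt(w,b).
$$
For example, $(42513,(2,2,3,4,5))$ has hits $1$ and $3$ and $(c_1,\ldots,c_5)=(0,0,1,2,2)$, so its weight is $t^2q^5$.

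We read three facts from~\eqref{eqc}.

\noindent{\bf Fact 1.} The contribution of the place $j$ to the weight depends only on $w_j$, $b_j$ and the set $\{w_1,\ldots,w_j\}$.

\noindent{\bf Fact 2.} Replacing a bound $b_j\geq\max S$ by $\infty$ does not change the weight.

\noindent{\bf Fact 3.} For a bound $a$, let $\prec_a$ be the order on $S$ that lists first the letters greater than $a$ and then the others, each group increasingly. Then
$$
c_j(w,b)=|\{i<j\mid w_j\prec_{b_j}w_i\}|.
$$
Indeed, if $j$ is not a hit, then~\eqref{eqc} counts the $i\leq j$ with $w_j<w_i\leq b_j$. If $j$ is a hit, it counts the $i\leq j$ with $w_i>w_j$ or $w_i\leq b_j$.

\subsection{Exchanging two bounds}

\begin{framed}
\begin{center}
{\bf The map $\tau_k$, for $1\leq k<m$}
\end{center}
Given a biword $(w,b)$, let $z(u)=\chi(u>b_k)+\chi(u>b_{k+1})$ for each letter $u$. To obtain $\tau_k(w,b)$, exchange the bounds $b_k$ and $b_{k+1}$. If $|z(w_k)-z(w_{k+1})|=1$, exchange the letters $w_k$ and $w_{k+1}$ as well.

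For example, $\tau_3$ sends $(24513,(\infty,3,\infty,4,5))$ to $(24153,(\infty,3,4,\infty,5))$.
\end{framed}

\begin{lemma}[after Han~\cite{Han94}]\label{lemsym}
The map $\tau_k$ is a weight-preserving involution. Hence $H_S(b)$ does not depend on the order of the entries of $b$.
\end{lemma}

\begin{proof}
Exchanging the two bounds does not change the function $z$, so $\tau_k$ is an involution. By Fact~1, only the places $k$ and $k+1$ can affect the change of weight. Write $x=w_k$ and $y=w_{k+1}$, let $\varepsilon$ be the number of hits at these two places, and let $N(u)=|\{i<k\mid w_i>u\}|$. By~\eqref{eqc},
$$
c_k+c_{k+1}=k\varepsilon+\bigl(\chi(x>y)-z(x)\bigr)+\bigl(N(x)+N(y)-N(b_k)-N(b_{k+1})\bigr).
$$
The last bracket is unchanged by $\tau_k$. It remains to check $\varepsilon$ and $\chi(x>y)-z(x)$.

Suppose that $|z(x)-z(y)|=1$. Each letter moves with its bound, so $\varepsilon$ is unchanged. Since $z$ is weakly increasing, we have $z(x)-z(y)=\chi(x>y)-\chi(y>x)$. Thus $\chi(x>y)-z(x)=\chi(y>x)-z(y)$, as required.

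Otherwise the letters stay in place, so $\chi(x>y)-z(x)$ is unchanged. Either $z(x)=z(y)=1$, and then $\varepsilon=1$ in both orders of the bounds, or $z(x),z(y)\in\{0,2\}$, and then each letter exceeds both bounds or neither. So $\varepsilon$ is unchanged too.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $r>n$, both pairs of statistics equal $(0,\inv)$. We therefore assume that $1\leq r\leq n$, and express each side of~\eqref{eqmain} through $H_{[n]}$. The symbol $\infty^{r-1}$ stands for $r-1$ entries equal to $\infty$.

\begin{lemma}\label{lemden}
We have
$$
\sum_{\pi\in\Sym_n}t^{\exc_r(\pi)}q^{\den_r(\pi)}=H_{[n]}(\infty^{r-1},r,r+1,\ldots,n).
$$
\end{lemma}

\begin{proof}
Let $b_j=\max\{j,r-1\}$, so that $E=\mathrm{Hit}(\pi,b)$ is $\mathrm{Excp}_r(\pi)$. We first show that
\begin{equation}\label{eqden}
d(\pi,b)=\den_r(\pi).
\end{equation}
Since $b$ is weakly increasing, $i\leq j$ and $\pi_i>b_j$ force $i\in E$. For $i\in E$ we have $\pi_i\geq r$, so $\pi_i>b_j$ holds exactly when $j<\pi_i$. The term subtracted in~\eqref{eqd} is therefore $\sum_{i\in E}(\pi_i-i)$. There are $\pi_i-1$ letters smaller than $\pi_i$ and $i-1$ letters to its left, whence
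$$
\pi_i-i=|\{j>i\mid \pi_j<\pi_i\}|-|\{j<i\mid \pi_j>\pi_i\}|.
$$
Summing over $i\in E$ gives the number of inversions that start in $E$ minus the number that end in $E$. An inversion $(i,j)$ that ends in $E$ also starts in $E$, because $\pi_i>\pi_j>b_j$. So the sum counts the inversions with exactly one place in $E$. Subtracting it from $\inv(\pi)$ leaves $\inv(\mathrm{Exc}_r(\pi))+\inv(\mathrm{Nexc}_r(\pi))$, which proves~\eqref{eqden}.

Now let $b^*=(\infty^{r-1},r,\ldots,n)$. Define $\theta(\pi)$ by relabeling the first $r-1$ letters of $\pi$ among themselves: for each $k$, the $k$-th smallest of them in the order $\prec_{r-1}$ is replaced by the $k$-th smallest in the usual order $\prec_\infty$. The map $\theta$ is a bijection of $\Sym_n$, and
$$
c_j(\theta(\pi),b^*)=c_j(\pi,b)
$$
by Fact~3 for $j<r$ and by Fact~1 for $j\geq r$. The hits of $(\theta(\pi),b^*)$ are the places $j$ with $\pi_j>j\geq r$. Hence $\wt(\theta(\pi),b^*)=t^{\exc_r(\pi)}q^{\den_r(\pi)}$, and we sum over $\pi$.
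\end{proof}

\begin{lemma}\label{lemmaj}
We have
$$
\sum_{\pi\in\Sym_n}t^{\rdes(\pi)}q^{\rmaj(\pi)}=H_{[n]}(r,r+1,\ldots,n,\infty^{r-1}).
$$
\end{lemma}

\begin{proof}
Write $u^+=u+r-1$. For $S=\{s_1<\cdots<s_m\}$ and a bound $a$, let
$$
G_S(a)=\sum_{w\in\Sym_S}\wt\bigl(w,(w_2^+,\ldots,w_m^+,a)\bigr).
$$
The hits of $(\pi,(\pi_2^+,\ldots,\pi_n^+,\infty))$ form the set $\mathrm{rDes}(\pi)$. The pairs $(i,j)$ subtracted in~\eqref{eqd} are those for which $(i,j+1)$ is an inversion outside $\mathrm{rInv}(\pi)$. Thus $d=\rmaj(\pi)$, and the left side of the lemma is $G_{[n]}(\infty)$. By Fact~2, the lemma follows from the identity
\begin{equation}\label{eqG}
G_S(a)=H_S(s_1^+,\ldots,s_{m-1}^+,a),
\end{equation}
which we prove by induction on $m$.

For $m=1$ the two sides have the same definition. For $m>1$, consider on each side the words with a given last letter $v$, and let $T=S\setminus\{v\}=\{u_1<\cdots<u_{m-1}\}$. By Fact~1, the place $m$ contributes the same factor to all these terms. The other places contribute $H_T(s_1^+,\ldots,s_{m-1}^+)$ on the right. On the left they contribute $G_T(v^+)$, which equals $H_T(u_1^+,\ldots,u_{m-2}^+,v^+)$ by induction.

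If $v\neq s_m$, these two sequences of bounds are rearrangements of each other, and Lemma~\ref{lemsym} applies. If $v=s_m$, they differ only in their last entries, which are both at least $\max T$, and Fact~2 applies. This proves~\eqref{eqG}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.}
The sequences of bounds in Lemmas~\ref{lemden} and~\ref{lemmaj} are rearrangements of each other, so~\eqref{eqmain} follows from Lemma~\ref{lemsym}. \qed

We close with three by-products of the proof.

\begin{remark}[An explicit bijection]\label{rembij}
Every step above is a weight-preserving bijection. Composing the steps gives a bijection $\Phi_{r,n}$ of $\Sym_n$ that carries $(\exc_r,\den_r)$ to $(\rdes,\rmaj)$. With the induction for~\eqref{eqG} unwound, it reads as follows.
\begin{itemize}
\item Step 1: Form the biword $(\theta(\pi),(\infty^{r-1},r,\ldots,n))$.
\item Step 2: Using the maps $\tau_k$, move the infinite bounds, rightmost first, past all the finite ones. Then rewrite the bounds as $(1^+,\ldots,(n-1)^+,\infty)$, as Fact~2 allows.
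\item Step 3: For $m=n,n-1,\ldots,2$, let the current letter $w_m$ be the $p$-th smallest of $w_1,\ldots,w_m$. If $p<m$, move the $p$-th bound to the place $m-1$ by applying $\tau_p,\ldots,\tau_{m-2}$ in turn. If $p=m$, replace $b_{m-1}$ by $w_m^+$. The final word is $\Phi_{r,n}(\pi)$.
\end{itemize}
For $\pi=42513$ and $r=3$, the three steps produce the words $24513$, $42153$ and $24153$. The last has $(\rdes,\rmaj)=(1,5)$, which is $(\exc_3(\pi),\den_3(\pi))$.
\end{remark}

\begin{remark}[The insertion theorem]\label{remins}
Let $r<n$. Rawlings~\cite{Raw} gave a bijection $\rho:\Sym_{n-1}\times\{0,\ldots,n-1\}\to\Sym_n$ such that
$$
\rdes(\rho(\pi,c))=\rdes(\pi)+\chi\bigl(c\geq \rdes(\pi)+r\bigr),\qquad
\rmaj(\rho(\pi,c))=\rmaj(\pi)+c.
$$
Hence $(\pi,c)\mapsto\Phi_{r,n}^{-1}\bigl(\rho(\Phi_{r,n-1}(\pi),c)\bigr)$ is a bijection with the same two properties for $(\exc_r,\den_r)$. The existence of such a bijection is~\cite[Theorem~3.1]{HLY}.
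\end{remark}

\begin{remark}[Gaps and levels]\label{remgen}
Let $g,\ell\geq1$ and $1\leq h\leq g+\ell$, and put $r=g+\ell-1$. Let $g\exc_\ell(\pi)$ count the places $i\geq\ell$ with $\pi_i\geq i+g$. Define $g\den_h$ in the same way as $\den_r$, but with the set $\{i\mid \pi_i\geq i+g,\ \pi_i\geq h\}$ in place of $\mathrm{Excp}_r(\pi)$ and the summand $i+g-1$ in place of $i$. Liu~\cite{Liu2} proved that $(g\exc_\ell,g\den_h)$ is $r$-Euler-Mahonian. The argument above gives this too.

Take $b_j=\max\{j+g-1,h-1\}$ in the proof of~\eqref{eqden}. A hit $i$ now accounts for $\pi_i-i-(g-1)$ subtracted pairs, so $d(\pi,b)=g\den_h(\pi)$. Since $h\leq g+\ell$, we have $b_j=j+g-1$ for $j\geq\ell$, so $g\exc_\ell$ counts the hits $j\geq\ell$. By Fact~3, as $w_j$ runs through a fixed set $\{w_1,\ldots,w_j\}$, the number $c_j$ takes each of the values $0,\ldots,j-1$ once, whatever $b_j$ is. Hence, once the letters at the places $j\geq\ell$ are fixed, the distribution of $\sum_{j<\ell}c_j$ does not depend on the bounds. The distribution of $(g\exc_\ell,g\den_h)$ is therefore $H_{[n]}(b^*)$, where $b^*_j=\infty$ for $j<\ell$ and $b^*_j=j+g-1$ for $j\geq\ell$. The entries of $b^*$ below $n$ are $r,r+1,\ldots,n-1$. For $r\leq n$ we conclude by Fact~2 and Lemmas~\ref{lemsym} and~\ref{lemmaj}. For $r>n$, Fact~2 gives the distribution of $(0,\inv)=(\rdes,\rmaj)$.
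\end{remark}

\end{document}
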